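# A short proof that $S$-automatic words are the codings of shape-symmetric words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Kärki and Rigo proved that a multidimensional infinite word is automatic in some abstract numeration system if and only if it is a coding of a shape-symmetric word. Their proof builds a word with unwanted hyperplanes, erases them, removes the erasure from the presentation, and then verifies symmetry. We write down the final morphism directly, in every dimension, so nothing is erased and symmetry holds by construction. The proof does not need the hypothesis that the numeration language contains the empty word. It also shows that the shapes can be chosen to depend only on the numeration system.

## 1. Introduction

Definitions are recalled in Section 2.

**Theorem 1.** *Let $d\ge1$ and let $\Gamma$ be a finite alphabet. For $x:\mathbb N^d\to\Gamma$ the following are equivalent.*

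- **(a)** *$x$ is $S$-automatic for some abstract numeration system $S=(L,\Sigma,<)$ with $\varepsilon\in L$.*
- **(b)** *$x$ is $S$-automatic for some abstract numeration system $S$.*
- **(c)** *$x$ is the image under a coding of a shape-symmetric word.*

### Previous results

Cobham [4] proved that the $k$-automatic sequences are the codings of fixed points of $k$-uniform morphisms, and Salon [11] extended this to higher dimensions. Abstract numeration systems are due to Lecomte and Rigo [8], and shape-symmetry to Maes [9]. The case $d=1$ of Theorem 1 is due to Rigo and Maes [10]. The equivalence (a)⇔(c) for all $d$ is the main theorem of Charlier, Kärki and Rigo [3], who write out the proof for $d=2$. I know of no other proof for $d\ge2$.

The difficult implication is (a)⇒(c). In [3] it takes four stages.

1. The word $x$ is obtained from a fixed point of a uniform morphism by erasing hyperplanes and applying a coding.
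2. After passing to a power of the morphism, letters are classified as dead, moribund or robust, and this classification is related to one in each coordinate.
3. The elimination of erasing morphisms [1, Theorem 7.7.4] is adapted to pictures. This requires an erasability argument, block factorizations, and an inductive identity relating the old and new morphisms.
4. A further induction proves that the new fixed point is shape-symmetric.

Even for $d=1$, the usual proof first produces erasing morphisms and then eliminates them. The shortest elimination argument I know is that of Cassaigne and Nicolas [2], which builds on Durand [6]. See [7, §3.2] for an account.

### What is new

Section 3 replaces all four stages by one construction. We assign to each representation a nonempty list of *children* by rewriting its last $m$ letters as $m+p$ letters. A child need not extend its parent, so representations that cannot be extended cause no difficulty. The morphism applies this one rule in every coordinate.

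The only auxiliary fact needed is that every sequence of natural numbers has a constant or a strictly increasing subsequence. We use no result from [3], no theorem on erasing morphisms, and not the case $d=1$.

Two devices are borrowed from the one-dimensional literature: extracting such subsequences to compare lengths [2], and cutting a longer list into as many pieces as a shorter list has entries [1, 2, 6]. Here they are applied to the numeration language itself, before any morphism or dimension is involved.

The converse, in Section 4, uses the Dumont–Thomas numeration [5], as does [3]. We verify it by a direct induction instead of counting with adjacency matrices.

Since (a)⇒(b) is trivial, Sections 3 and 4 prove Theorem 1. Section 5, which is not needed for that proof, deduces a sharper statement for a fixed numeration system.

## 2. Definitions

Write $[n]=\{0,\dots,n-1\}$. Words of equal length are ordered lexicographically, and all lists are numbered from $0$. A $d$-tuple $\mathbf w=(w_1,\dots,w_d)$ of words of equal length over $A$ is identified with a word over $A^d$. In a deterministic automaton, $q\cdot w$ is the state reached from $q$ by reading $w$.

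### Automatic words

An *abstract numeration system* $S=(L,\Sigma,<)$ is an infinite regular language $L$ over a totally ordered finite alphabet $\Sigma$. List $L$ in genealogical order, that is, by length and then lexicographically. The *value* $\operatorname{val}(w)$ of $w\in L$ is its number in this list, and $\operatorname{rep}=\operatorname{val}^{-1}$.

Let $A=\Sigma\cup\{\#\}$, where $\#$ is a new least letter. A word $x:\mathbb N^d\to\Gamma$ is *$S$-automatic* if some deterministic finite automaton with output (DFAO) over $A^d$ outputs $x(\mathbf n)$ on reading $(\operatorname{rep}(n_1),\dots,\operatorname{rep}(n_d))$. The shorter components are padded on the left with $\#$ to the length of the longest.

Extend $\operatorname{val}$ to $\#^*L$ by ignoring the padding, and to tuples componentwise. Padding to length $\ell$ turns the genealogical order on words of length at most $\ell$ into the lexicographic order. Hence:

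> **(P)** The words of length $\ell$ in $\#^*L$, taken in order, have the consecutive values $0,1,2,\dots$.

This uses only that the padding letter is the least letter and begins no word of $L$.

### Shape-symmetric words

A *picture* of *shape* $(k_1,\dots,k_d)$ over a finite alphabet $B$ is a map $[k_1]\times\dots\times[k_d]\to B$. Let $\mu$ assign a picture to each letter of $B$.

For a finite or infinite picture $P$, the image $\mu(P)$ is obtained by replacing every letter by its picture. It is defined when these pictures fit together, meaning that for each $j$ the $j$th side length of $\mu(P(\mathbf n))$ depends only on $n_j$. The map $\mu$ is a *morphism* if all iterates $\mu^k(b)$, $b\in B$, are defined. A *coding* is a letter-to-letter map.

If $\mu(a)(\mathbf 0)=a$, each $\mu^k(a)$ is a corner of the next. When these corners exhaust $\mathbb N^d$, their union is a fixed point $y=\mu^\omega(a)$. It is *shape-symmetric* if there is a single sequence $s$, its *shape sequence*, such that $\mu(y(\mathbf n))$ has shape $(s(n_1),\dots,s(n_d))$ for all $\mathbf n\in\mathbb N^d$.

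Equivalently, permuting the coordinates of $\mathbf n$ permutes the shape of $\mu(y(\mathbf n))$ in the same way. (Zero coordinates are included, as in Remarks 19 and 23 and the proofs of [3]. The "$>0$" in Definition 18 there is to be read as "$\ge0$".)

Given $s$, put $F(n)=s(0)+\dots+s(n-1)$, with $F(0)=0$. For images of the above shapes, the equation $\mu(y)=y$ says exactly that

$$
y\bigl(F(n_1)+i_1,\dots,F(n_d)+i_d\bigr)=\mu(y(\mathbf n))(\mathbf i)
\qquad\bigl(\mathbf n\in\mathbb N^d,\ i_j\in[s(n_j)]\bigr).
\tag{1}
$$

If (1) holds, $\mu$ sends the part of $y$ on a box $\prod_j[g_j,h_j)$ to the part on $\prod_j[F(g_j),F(h_j))$. Hence:

> **(I)** If (1) holds, then $\mu^k(b)$ is defined for every $k$ and every letter $b$ occurring in $y$, and $\mu^k(y(\mathbf 0))$ is the restriction of $y$ to $[F^k(1)]^d$.

## 3. From an automaton to a morphism: (b)⇒(c)

Let $x$ be $S$-automatic, computed by a DFAO with initial state $r_0$ and output function $\tau$. The letter $(\#,\dots,\#)$ occurs in no input used to compute $x$, so we may assume that it fixes $r_0$.

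Take also the minimal automaton of $K=\#^*L$. Its initial state $q_0$ satisfies $q_0\cdot\#=q_0$. Let $K_\ell(q)$ be the set of words of length $\ell$ accepted from the state $q$, and put $K_\ell=K_\ell(q_0)$. Since $L$ is infinite, $|K_\ell|\to\infty$.

**Step 1: two lengths.** Extract a subsequence once for each state. This gives an infinite set of lengths $\ell$ along which every sequence $|K_\ell(q)|$ is constant or strictly increasing. Let $m$ and $m+p$ be its second and third elements. Then every state $q$ satisfies

$$
|K_m(q)|=|K_{m+p}(q)|
\qquad\text{or}\qquad
0<|K_m(q)|<|K_{m+p}(q)|,
\tag{2}
$$

and $q_0$ satisfies the second alternative.

**Step 2: children.** By (2), for each $q$ we can cut the ordered list $K_{m+p}(q)$ into consecutive nonempty intervals $C(q,v)$, indexed in order by the words $v\in K_m(q)$. Take every interval but the first to be a singleton. If $K_m(q)$ is empty, then so is $K_{m+p}(q)$, and there is nothing to cut.

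For $w=uv\in K$ with $|v|=m$, define the list of *children* of $w$ by

$$
C(w)=u\,C(q_0\cdot u,\,v).
$$

Since $C(\#w)=\#C(w)$, the number of children depends only on $n=\operatorname{val}(w)$. Call it $s(n)$, and define $F$ from $s$ as in Section 2. We have $s(n)\ge1$ for all $n$, and the first word of $K_m$ gives $s(0)=|K_{m+p}|-|K_m|+1\ge2$. So $F(n)>n$ for $n\ge1$, and $F^k(1)\to\infty$.

For $\ell\ge m$, grouping words by their prefix $u$ of length $\ell-m$ gives

$$
K_\ell=\bigsqcup_u u\,K_m(q_0\cdot u),
\qquad
K_{\ell+p}=\bigsqcup_u u\,K_{m+p}(q_0\cdot u).
$$

Therefore replacing each word in the ordered list $K_\ell$ by its children produces the ordered list $K_{\ell+p}$. Applying (P) to both lists, we get:

$$
\text{if }\operatorname{val}(w)=n,\text{ then child number }i\text{ of }w\text{ has value }F(n)+i.
\tag{3}
$$

**Step 3: the word and the coding.** Given $\mathbf n\in\mathbb N^d$, choose $\ell\ge m$ large enough that there is $\mathbf w\in(K_\ell)^d$ with $\operatorname{val}(\mathbf w)=\mathbf n$. Write $\mathbf w=\mathbf u\mathbf v$ with $|\mathbf v|=m$, and set

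$$
y(\mathbf n)=\bigl(r_0\cdot\mathbf u;\ \ q_0\cdot u_1,\dots,q_0\cdot u_d;\ \ \mathbf v\bigr).
$$

This does not depend on $\ell$, because extra padding fixes $r_0$ and $q_0$. The set $B$ of letters occurring in $y$ is finite. The coding $\nu(r;q_1,\dots,q_d;\mathbf v)=\tau(r\cdot\mathbf v)$ satisfies

$$
\nu(y(\mathbf n))=\tau(r_0\cdot\mathbf w)=x(\mathbf n).
$$

**Step 4: the morphism.** Keep this notation, and let $b=y(\mathbf n)=(r;q_1,\dots,q_d;\mathbf v)$. Consider the picture

$$
\mathbf i\longmapsto y\bigl(F(n_1)+i_1,\dots,F(n_d)+i_d\bigr),
\qquad i_j\in[s(n_j)].
$$

We claim that it depends only on $b$. Its side lengths $s(n_j)=|C(q_j,v_j)|$ do. To find its entry at $\mathbf i$, let $z_j$ be element number $i_j$ of $C(q_j,v_j)$, and write $\mathbf z=\mathbf t\mathbf v'$ with $|\mathbf t|=p$ and $|\mathbf v'|=m$. By (3), the word $u_jt_jv'_j$ has value $F(n_j)+i_j$. So the entry is

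$$
\bigl(r\cdot\mathbf t;\ \ q_1\cdot t_1,\dots,q_d\cdot t_d;\ \ \mathbf v'\bigr),
$$

which depends only on $b$ and $\mathbf i$, as claimed.

Define $\mu(b)$ to be this picture. Then $\mu(y(\mathbf n))$ has shape $(s(n_1),\dots,s(n_d))$, and (1) holds by definition. Every letter of $B$ occurs in $y$ and $F^k(1)\to\infty$, so (I) shows that $\mu$ is a morphism and $y=\mu^\omega(y(\mathbf 0))$. Thus $y$ is shape-symmetric and $x=\nu(y)$. ∎

**Example.** Let $L=\{\mathtt a,\mathtt b\}^*\{\varepsilon,\mathtt c\}$ with $\mathtt a<\mathtt b<\mathtt c$. Apart from a sink, the states are $q_0$, $q_0\cdot\mathtt a$ and $q_0\cdot\mathtt c$. For $\ell=0,1,2$, their counts $|K_\ell(q)|$ are $(1,4,10)$, $(1,3,6)$ and $(1,0,0)$ respectively. So (2) holds with $m=p=1$. At the state $q_0\cdot\mathtt a$ the intervals are

$$
\mathtt a\mapsto\{\mathtt{aa},\mathtt{ab},\mathtt{ac},\mathtt{ba}\},\qquad
\mathtt b\mapsto\{\mathtt{bb}\},\qquad
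\mathtt c\mapsto\{\mathtt{bc}\},
$$

and $s=7,1,1,1,4,1,1,4,1,1,\dots$. The word $\mathtt{ac}$, of value $6$, has no proper extension in $L$. It nevertheless has the child $\mathtt{abc}$, of value $F(6)=15$.

## 4. From a morphism to an automaton: (c)⇒(a)

Let $x=\nu(y)$, where $y=\mu^\omega(a)$ is shape-symmetric over $B$ with shape sequence $s$. We do not assume that all $s(n)$ are positive, so erasing morphisms in dimension one are covered. We have $s(0)\ge1$, and $F^\ell(1)\to\infty$ by (I).

**The numeration.** Let $D=[\max s]$, with its usual order. Define a partial map $e:D^*\to\mathbb N$ by

$$
e(\varepsilon)=0,\qquad
e(wi)=F(e(w))+i\quad\text{if $e(w)$ is defined and $i<s(e(w))$}.
$$

Let $W$ be its domain, and let $L$ consist of the words of $W$ that do not begin with $0$. Then $\varepsilon\in L$. Since $e(0)=e(\varepsilon)$, we have $W=0^*L$.

Replacing each $n$ in the list $0,\dots,N-1$ by $F(n),\dots,F(n+1)-1$ gives the list $0,\dots,F(N)-1$. By induction on $\ell$, the map $e$ therefore sends the words of length $\ell$ in $W$, in order, to $0,\dots,F^\ell(1)-1$. Hence $L$ is infinite, and (P) with padding letter $0$ gives $e=\operatorname{val}$.

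**The automaton.** Consider the partial automaton over $D^d$ with state set $B$, initial state $a$, and transitions $b\cdot\mathbf i=\mu(b)(\mathbf i)$ whenever $\mathbf i$ is in the domain of $\mu(b)$. By (1) and induction on $|\mathbf w|$, the state $a\cdot\mathbf w$ is defined exactly when all $w_j\in W$, and then

$$
a\cdot\mathbf w=y\bigl(e(w_1),\dots,e(w_d)\bigr).
\tag{4}
$$

In particular, $W=\{w: a\cdot(w,\dots,w)\text{ is defined}\}$ is regular. So $L$ is regular, and $S=(L,D,<)$ is an abstract numeration system.

Let the automaton read $\#$ as $0$ in each coordinate, give it the output function $\nu$, and send undefined transitions to a sink with arbitrary output. By (4), this DFAO computes $x$ in the system $S$. ∎

This completes the proof of Theorem 1.

## 5. A by-product for a fixed numeration system

Steps 1 and 2 involve neither $x$ nor $d$. This leads to an analogue of Cobham's characterization for a fixed base, with the constant length $k$ replaced by a sequence $s$.

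**Theorem 2.** *For every abstract numeration system $S$ there are a sequence $s$ of positive integers and an abstract numeration system $S'$ with a prefix-closed language such that, for all $d\ge1$ and all $x:\mathbb N^d\to\Gamma$, the following are equivalent.*

- **(i)** *$x$ is $S$-automatic.*
- **(ii)** *$x$ is a coding of a shape-symmetric word with shape sequence $s$.*
- **(iii)** *$x$ is $S'$-automatic.*

*Proof.* Take $s$ from Step 2. Section 3 gives (i)⇒(ii), and applying it to a constant word shows that $s$ is the shape sequence of some shape-symmetric word. The system built in Section 4 depends only on $s$, and its language $L'$ is prefix-closed. Call this system $S'$. Section 4 then gives (ii)⇒(iii).

(iii)⇒(ii). The language $\#^*L'$ is $W$ with leading zeros written as $\#$. It is prefix-closed, and a word of value $n$ has exactly $s(n)\ge1$ one-letter extensions in it, with $s(0)\ge2$. So for $S'$ the conclusion of Step 1 holds with $m=0$ and $p=1$. The children of a word are then its one-letter extensions, and Steps 2–4 produce the same shape sequence $s$.

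(ii)⇒(i). Let $x=\nu(y)$, where $y=\mu^\omega(a)$ has shape sequence $s$. Take $K,q_0,m,p,C$ from Section 3 for the system $S$. For $\mathbf u\in(A^d)^*$, let $T_{\mathbf u}$ be the table

$$
T_{\mathbf u}(\mathbf z)=y(\operatorname{val}(\mathbf u\mathbf z)),
\qquad\text{defined when }|\mathbf z|<m+p\text{ and all }u_jz_j\in K.
$$

Put $\sigma(\mathbf u)=(q_0\cdot u_1,\dots,q_0\cdot u_d;\,T_{\mathbf u})$. This takes finitely many values.

We show that $\sigma(\mathbf u)$ also determines the corresponding table for $|\mathbf z|=m+p$. The states $q_0\cdot u_j$ tell us whether all $u_jz_j\in K$. If so, each $z_j$ is element number $i_j$ of a unique interval $C(q_0\cdot u_j,v_j)$, and (3) and (1) give

$$
y(\operatorname{val}(\mathbf u\mathbf z))=\mu\bigl(T_{\mathbf u}(\mathbf v)\bigr)(\mathbf i).
$$

Consequently $\sigma(\mathbf u)$ and a letter $\mathbf c\in A^d$ determine $\sigma(\mathbf u\mathbf c)$. The values of $\sigma$ are thus the states of a DFAO with initial state $\sigma(\varepsilon)$. Give $\sigma(\mathbf u)$ the output $\nu(T_{\mathbf u}(\varepsilon))$ when this is defined, and any output otherwise. This DFAO computes $x$ in the system $S$. ∎
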